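\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\title{Counting nice bases on nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest number of inequivalent nice bases on a real nilpotent Lie algebra of dimension $n$. We prove that $cn\sqrt{\log n}\leq\log f(n)\leq Cn\log^2n$ for large $n$. The upper bound holds for all real Lie algebras. The lower bound persists if one counts only the bases with a fixed nice diagram, or only the diagrams.

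We also show that any two nice bases are orthogonal for a common inner product, after applying an automorphism to one of them.
\end{abstract}

A basis of a Lie algebra is \emph{nice} if any two of the indices of a nonzero structure constant determine the third. Such bases originate in the study of Einstein solvmanifolds (\cite{LW11,Nik}). On a nilpotent Lie algebra, they are precisely the bases in which every diagonal metric has diagonal Ricci tensor (\cite{LW13}). Two nice bases are \emph{equivalent} if an automorphism takes the elements of one to multiples of the elements of the other.

Conti and Rossi \cite{CR} classified nice nilpotent Lie algebras of dimension $\leq9$. They showed that a nilpotent Lie algebra has at most two inequivalent nice bases in dimension $\leq7$, and at most countably many in general. In \cite[Questions 1.7, 1.9, 1.10]{CR2} they asked for the largest number $f(n)$ of inequivalent nice bases on a nilpotent Lie algebra of dimension $n$. They also asked how many nice diagrams can occur, and how many inequivalent bases can share a diagram; in dimension $\leq 7$, no two do. They proved that $f(n)\geq\lfloor n/6\rfloor+1$. Gorbatsevich \cite{Gor} later showed that the number of inequivalent nice bases on a nilpotent Lie algebra is finite. Recently, Der\'e and Gantois \cite{DG} obtained a product formula for certain direct sums and counted the nice bases on almost abelian Lie algebras, showing that every natural number occurs. We are not aware of any estimate of the order of growth of $f$ beyond these results.

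In this paper we determine $\log f(n)$ up to a power of $\log n$. We prove that, for positive constants $c,C$ and large $n$,
\[
\exp\bigl(cn\sqrt{\log n}\bigr)\leq f(n)\leq\exp\bigl(Cn\log^2n\bigr)
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus $f$ grows faster than any exponential, and $\log f(n)=n^{1+o(1)}$. The same bounds hold for the quantities in the other two questions (Corollary~\ref{cor:main}). The exact order of $\log f(n)$ remains open (Remark~\ref{rem:gap}).

The upper bound rests on Milnor's estimate for the number of components of a real algebraic set, a counting device familiar from \cite{Warren}. Applied to the set of all nice bases, which involves $n^2$ variables, it only gives $\exp(O(n^2))$. Most of our work consists in reducing the number of variables. First, we show that two nice bases differ by an orthogonal transformation, up to rescalings and automorphisms (Theorem~\ref{thm:metric}). We then reconstruct an orthonormal nice basis, up to equivalence, from $O(n\log n)$ real parameters (Proposition~\ref{prop:param}). The lower bound comes from two-step nilpotent Lie algebras made of many small blocks, any two of which can be mixed to give a new nice basis.

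\section{Nice bases and inner products}
\label{sec:metric}
We view a Lie bracket on $\R^n$ as an element $\mu$ of $W=\Lambda^2(\R^n)^*\otimes\R^n$, with structure constants $\mu_{ijk}=\ip{\mu(e_i,e_j),e_k}$. The \emph{support} of $\mu$ is the set of $(i,j,k)$ with $\mu_{ijk}\neq0$. We call a subset of $\{1,\dots,n\}^3$ \emph{nice} if distinct elements differ in at least two positions, and we call $\mu$ \emph{nice} if its support is nice. This means exactly that the standard basis is nice for $\mu$.

The group $\GL(n,\R)$ acts on $W$ by $(g\mu)(x,y)=g\mu(g^{-1}x,g^{-1}y)$, so $g\mu$ represents $\mu$ in the basis formed by the columns of $g^{-1}$. The infinitesimal action is
\begin{equation}
\label{eqn:action}
(A\mu)_{ijk}=\sum_l\bigl(A_{kl}\mu_{ijl}-A_{li}\mu_{ljk}-A_{lj}\mu_{ilk}\bigr).
\end{equation}
The inner product $\ip{\mu,\nu}=\sum\mu_{ijk}\nu_{ijk}$ is $\mathrm{O}(n)$-invariant, and symmetric matrices act as symmetric operators.

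The following observation is known; see the proof of \cite[Theorem 3.6]{CR}, and \cite{FC} for general representations.

\begin{lemma}
\label{lemma:orth}
If $\mu,\nu$ are supported in the same nice set and $A$ has zero diagonal, then $\ip{A\mu,\nu}=0$.
\end{lemma}
\begin{proof}
Let $(i,j,k)$ belong to the nice set. Each term in \eqref{eqn:action} contains either a diagonal entry of $A$ or a constant whose indices differ from $(i,j,k)$ in exactly one position. Hence $(A\mu)_{ijk}=0$.
\end{proof}

We need a variant of \cite[Theorem 3.6]{CR} in which the diagram is not fixed.

\begin{proposition}
\label{prop:rigid}
On the set of ordered nice bases of a Lie algebra, the equivalence class is locally constant.
\end{proposition}
\begin{proof}
Let $\mu$ be nice. In the space of matrices with zero diagonal, choose a complement $\mathfrak m$ of the subspace of derivations of $\mu$. Diagonal matrices, $\mathfrak m$ and derivations together span $\mathfrak{gl}(n,\R)$. So every $g$ near the identity has the form $de^Yh$, with $d$ diagonal, $Y\in\mathfrak m$ small and $h$ an automorphism of $\mu$.

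If $g\mu$ is nice, so is $e^Y\mu$, and its support contains that of $\mu$. Lemma~\ref{lemma:orth} gives
\[0=\ip{Y\mu,e^Y\mu-\mu}=\norm{Y\mu}^2+O(\norm Y^3).\]
Since $Y\mapsto Y\mu$ is injective on $\mathfrak m$, this forces $Y=0$. Thus $g=dh$ defines a basis equivalent to the standard one.
\end{proof}

For Lie algebras with a nilsoliton metric, the next result can be deduced from \cite{Nik} and the uniqueness of nilsolitons (\cite{Lauret}). The proof below needs no such hypothesis; it combines the convexity argument of Kempf and Ness \cite{KN} with an induction on weights.

\begin{theorem}
\label{thm:metric}
Let $\mu,\nu\in W$ be nice and in the same $\GL(n,\R)$-orbit. Then $d'\nu=kd\mu$ for some positive diagonal matrices $d,d'$ and some $k\in\mathrm{O}(n)$.

Equivalently, given nice bases $\B,\B'$ of a real Lie algebra, there is an inner product for which $\B$ is orthogonal and some basis equivalent to $\B'$ is orthonormal.
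\end{theorem}
\begin{proof}
Write $\nu=g\mu$. We first put $g$ in a normal form.

Pairs $(a,b)$ of positive diagonal matrices act on $(g,g^{-1})$ linearly, giving $(agb,b^{-1}g^{-1}a^{-1})$. Let $\Lambda$ be the convex cone generated by the weights of the nonzero coordinates of $(g,g^{-1})$. Choose a linear form vanishing on $\Lambda\cap(-\Lambda)$ and positive on the rest of $\Lambda$. It determines diagonal matrices $X,X'$ such that
\[g_0=\lim_{s\to+\infty}e^{-sX'}ge^{sX}\]
exists and is invertible. The weights occurring in $(g_0,g_0^{-1})$ generate a linear space as a cone, so its orbit is closed.

The proper function $h\mapsto\norm{\log(h^Th)}^2=\norm{\log(hh^T)}^2$ on $\GL(n,\R)$ therefore has a minimum on the set of matrices $ag_0b$. Replacing $g,\mu,\nu$ with $agb,b^{-1}\mu,a\nu$, we may assume the minimum is at $g_0$. Let $g_0=ke^Y$ be the polar decomposition. For $H$ diagonal, the derivatives of the function along $g_0e^{sH}$ and $e^{sH}g_0$ are $8\tr(HY)$ and $8\tr(HkYk^{-1})$. Hence both $Y$ and $kYk^{-1}$ have zero diagonal.

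By construction $X'g_0=g_0X$. Transposing, we see that $X$ commutes with $g_0^Tg_0$. It follows that $[X,Y]=0$ and $X'=kXk^{-1}$. Moreover $e^{-sX}g_0^{-1}ge^{sX}$ tends to the identity. So $g_0^{-1}g=e^A$ with $A$ in the sum $\uu$ of the eigenspaces of $\ad X$ with positive eigenvalue. Set
\[\mu'=k^{-1}\nu=e^Ye^A\mu.\]
It suffices to prove that $\mu'=\mu$.

Decompose $W=\bigoplus W_w$ into eigenspaces of $X$, and denote components by a subscript $w$. Then $Y$ preserves each $W_w$, and $\uu$ raises the weight $w$. The support of $\mu_w$ is contained in that of $\mu$. Likewise $k\mu'_w$ is a component of $\nu$ relative to the diagonal matrix $X'$, so its support is contained in that of $\nu$. For $Z\in\uu+\R Y$, both $Z$ and $kZk^{-1}$ have zero diagonal. Lemma~\ref{lemma:orth} gives
\begin{equation}
\label{eqn:orth}
\ip{Z\mu,\mu_w}=0=\ip{Z\mu',\mu'_w},\qquad Z\in\uu+\R Y.
\end{equation}

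We show by induction on $w$ that $Y\mu_w=0$ and $(A\mu)_w=0$. Assume this for all smaller weights. Then $A^2\mu,A^3\mu,\dots$ only have components of weight greater than $w$. Hence $\mu'$ and $\mu$ agree in weights less than $w$, and
\[\mu'_w=e^Y(\mu_w+\xi),\qquad\xi=(A\mu)_w.\]
The space $\Xi=\{(Z\mu)_w\mid Z\in\uu\}$ only depends on the components of $\mu$ of weight less than $w$, so it is unchanged if $\mu$ is replaced by $\mu'$. By \eqref{eqn:orth}, both $\mu_w$ and $\mu'_w$ lie in $\Xi^\perp$. Since $Y$ annihilates the lower components of $\mu$, we have $Y(Z\mu)_w=([Y,Z]\mu)_w$, where $[Y,Z]\in\uu$. Thus $Y$ preserves $\Xi$, and by symmetry $\Xi^\perp$. Then
\[e^Y\xi=\mu'_w-e^Y\mu_w\in\Xi\cap\Xi^\perp,\]
so $\xi=0$ and $\mu'_w=e^Y\mu_w$.

The function $s\mapsto\norm{e^{sY}\mu_w}^2$ has second derivative $4\norm{Ye^{sY}\mu_w}^2$. By \eqref{eqn:orth}, its first derivative vanishes at $0$ and at $1$. Therefore $Y\mu_w=0$. This completes the induction, and gives $\mu'=\mu$.
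\end{proof}

\section{Parametrizing nice bases}
\label{sec:param}
From now on $n\geq2$, and all implied constants are absolute. This section is devoted to the proof of the following.

\begin{proposition}
\label{prop:param}
Let $\mu\in W$ be nice, and consider finitely many nice bases of $(\R^n,\mu)$. There are $\exp(O(n\log^2n))$ polynomial maps
\[F\colon\R^N\to(\R^n)^n,\qquad N=O(n\log n),\qquad\deg F=O(n^6),\]
such that each of the given bases is equivalent to a value of one of these maps.
\end{proposition}

By Theorem~\ref{thm:metric}, each of the given bases is equivalent to one of the form $d^{-1}u_1,\dots,d^{-1}u_n$. Here $d$ is positive diagonal, and $u_1,\dots,u_n$ is a nice basis for $\nu=d\mu$ which is orthonormal for the standard inner product. We fix such $d$ and $u_1,\dots,u_n$.

It is convenient to treat the three indices of a structure constant on the same footing. Let $E=\R^n\oplus\R^n\oplus\R^n$ and $\Omega=\{1,2,3\}\times\{1,\dots,n\}$, and set $m=3n$. For a \emph{point} $x=(s,i)$ of $\Omega$, let $u_x\in E$ be the vector $u_i$ placed in the $s$-th summand. Define a commutative product on $E$ by
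\[\ip{\xi^1\circ\xi^2,\xi^3}=\sum_{\pi\in S_3}\ip{\nu(\xi^{\pi(1)}_1,\xi^{\pi(2)}_2),\xi^{\pi(3)}_3},\]
where subscripts denote the three components, and write $M_\xi$ for multiplication by $\xi$.

We call $\{(1,i),(2,j),(3,k)\}$ a \emph{triple} if $\gamma=\ip{\nu(u_i,u_j),u_k}$ is nonzero. Two distinct points are \emph{adjacent} if they lie in a common triple, and $\deg x$ is the number of triples containing $x$. By the nice condition, distinct triples share at most one point. For a triple $\{x,y,z\}$, listed in any order, we have $u_x\circ u_y=\gamma u_z$; all other products of basis vectors vanish. In particular, the image of $M_{u_x}$ is spanned by the $2\deg x$ vectors $u_y$ with $y$ adjacent to $x$.

\subsection{Choosing the points}
We call a point \emph{dominant} if it lies in a triple containing no point of larger degree. Every triple contains a dominant point. If $b$ is equal or adjacent to some dominant point, we let $h(b)$ be the least degree of such a point. As we shall see, $O(h(b))$ parameters suffice to specify $u_b$.

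\begin{lemma}
\label{lemma:net}
There are disjoint triples $T_j=\{a_j,b_j,c_j\}$, $1\leq j\leq r$, with the following properties:
\begin{itemize}
\item no point of $T_j$ is adjacent to a point of $T_l$ for $l\neq j$;
\item whenever $h(b)$ is defined, there is a sequence $x_0,\dots,x_t=b$ of consecutively adjacent points with $x_0\in\{a_1,\dots,a_r\}$, $t\leq4$ and $\deg x_i\leq h(b)$ for $i<t$.
\end{itemize}
\end{lemma}
\begin{proof}
List the triples in nondecreasing order of the largest degree of their points. Going through the list, keep a triple if none of its points is adjacent to a point of a triple already kept. The kept triples are then disjoint and satisfy the first condition.

Let $x$ be dominant, equal or adjacent to $b$, with $\deg x=h(b)$. Let $T$ be a triple in which $x$ has the largest degree. Some kept triple $T_j$, not later than $T$ in the list, has a point $y$ adjacent to a point $x'$ of $T$. All points of $T_j$ and $T$ have degree at most $h(b)$. Take the sequence $a_j,y,x',x,b$, omitting repetitions.
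\end{proof}

Given $\mathcal Y\subset\Omega$, let $\Gamma_{\mathcal Y}$ be the graph on $\Omega$ in which $b$ and $c$ are joined when $\{y,b,c\}$ is a triple for some $y\in\mathcal Y$. The first half of the next proof is a weighted form of the doubling argument which shows that a quasigroup of order $n$ has $O(\log n)$ generators (see \cite{Miller}).

\begin{lemma}
\label{lemma:seeds}
There are sets $\mathcal Y,\mathcal R\subset\Omega$, on which $h$ is defined, such that
\[\sum_{b\in\mathcal Y\cup\mathcal R}h(b)=O(n\log n)\]
and every dominant point $x$ lies in a triple $\{x,b,c\}$ with $b\in\mathcal R$ and $c$ in the same component of $\Gamma_{\mathcal Y}$ as $b$.
\end{lemma}
\begin{proof}
Start with $\mathcal Y=\emptyset$. Suppose that, for some dominant $x$, at least half of the triples $\{x,b,c\}$ have $b$ and $c$ in different components of $\Gamma_{\mathcal Y}$. Then add $x$ to $\mathcal Y$, and repeat as long as possible. Consider
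\[\Psi=\sum_{O}\abs O\log_2\abs O\in[0,m\log_2m],\]
where $O$ ranges over the components of $\Gamma_{\mathcal Y}$.

The edges created by adding $x$ form a matching. If $n_O$ points of $O$ are matched outside $O$, the new component containing $O$ has at least $\abs O+n_O$ points. Since $\log_2(1+t)\geq t$ on $[0,1]$, the increase in $\Psi$ is at least
\[\sum_O\abs O\log_2\Bigl(1+\frac{n_O}{\abs O}\Bigr)\geq\sum_On_O\geq\deg x\geq h(x).\]
So the process ends with $\sum_{y\in\mathcal Y}h(y)\leq m\log_2m$.

For $x$ dominant, let $S_x$ be the set of points $b$ in triples $\{x,b,c\}$ such that $b,c$ are in the same component of the final graph. Then $\abs{S_x}\geq\deg x$, and $h\leq\deg x$ on $S_x$. Put each $b$ for which $h(b)$ is defined in $\mathcal R$, independently, with probability $\min\{1,2\log m/h(b)\}$. The probability that $\mathcal R$ misses a given $S_x$ is at most $m^{-2}$. By Markov's inequality, the probability that $\sum_{b\in\mathcal R}h(b)>4m\log m$ is at most $1/2$. Since $1/m+1/2<1$, a suitable $\mathcal R$ exists.
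\end{proof}

\subsection{Reconstructing the basis}
We now build the map $F$. Each step introduces real \emph{parameters}, records some \emph{discrete data}, and defines polynomial functions of the parameters by formulas that depend only on the discrete data. We also prescribe a value for each parameter. A vector or matrix is said to be \emph{recovered} when one of these polynomials, evaluated at the prescribed values, is a nonzero multiple of it.

The first $2n$ parameters are the diagonal entries of $d$ and $d^{-1}$, treated as independent variables. The coefficients of $\nu$ and of the product $\circ$ are polynomials of degree three in them.

\smallskip
\textbf{Step 1}. \emph{Recover the vectors $u_{a_j}$}.

Let $\gamma_j$ be the constant attached to $T_j$. Introduce two vectors $v,w\in E$ as parameters, with prescribed values
\[v=\sum_j\frac j{\gamma_j}u_{b_j},\qquad w=\sum_ju_{a_j}.\]
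By Lemma~\ref{lemma:net}, $M_vu_{a_j}=ju_{c_j}$ and $M_vu_{c_j}=ju_{a_j}$. Hence $u_{a_j}$ is recovered as
\[\prod_{l\neq j}(M_v^2-l^2)\,w,\]
which has degree $O(n)$. The discrete datum is the list $a_1,\dots,a_r$.

\smallskip
\textbf{Step 2}. \emph{Recover $u_b$ for $b\in\mathcal Y\cup\mathcal R$}.

Suppose $u_x$ is recovered and $y$ is adjacent to $x$. Then $u_y$ lies in the image of $M_{u_x}$, which has rank $2\deg x$. So $u_y=u_x\circ z$ for some $z$ with at most $2\deg x$ nonzero coordinates in the standard basis of $E$. We record the positions of these coordinates, and take their values as parameters.

Following the sequence in Lemma~\ref{lemma:net}, we recover $u_b$ with at most $8h(b)$ new parameters, in degree $O(n)$. By Lemma~\ref{lemma:seeds}, this step requires $O(n\log n)$ parameters and $O(n\log n)$ indices in total.

\smallskip
\textbf{Step 3}. \emph{Recover $u_x$ for every dominant $x$}.

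In each component of $\Gamma_{\mathcal Y}$ that meets $\mathcal R$, choose a spanning tree rooted at a point of $\mathcal R$. Record the tree, together with the element of $\mathcal Y$ defining each edge. Multiplying successively by the vectors $u_y$, $y\in\mathcal Y$, we recover $u_c$ for all $c$ in these components, in degree $O(n^2)$. For each dominant $x$, record the triple $\{x,b,c\}$ of Lemma~\ref{lemma:seeds} and recover $u_x$ as $u_b\circ u_c$. This step uses $O(n)$ indices and no parameters.

\smallskip
\textbf{Step 4}. \emph{Adjust the other vectors by an automorphism}.

Let $K$ be the set of indices $i$ such that $(s,i)$ is dominant for some $s$. We have recovered $u_i$ for $i\in K$. Since every triple contains a dominant point, the form $\tau(\xi,\eta,\zeta)=\ip{\nu(\xi,\eta),\zeta}$ vanishes identically on the span of the $u_j$, $j\notin K$.

Let $\mathcal A$ be the family of operators on $\R^n$
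\[\ad u_i,\qquad(\ad u_i)^T,\qquad J_i,\qquad u_iu_i^T\qquad(i\in K),\]
where $\ad$ refers to $\nu$ and $\ip{J_i\xi,\eta}=\tau(\xi,\eta,u_i)$. These are recovered in degree $O(n^2)$. The family is closed under transposition up to sign, and each member takes each $u_j$ to a multiple of a basis vector. Join $j$ to $j'$ when some member takes $u_j$ to a nonzero multiple of $u_{j'}$; this relation is symmetric. The components of the resulting graph give an orthogonal decomposition
\[\R^n=V_1\oplus\dots\oplus V_q\]
into $\mathcal A$-invariant subspaces. Each $V_l$ is generated under $\mathcal A$ by any $u_j$ that it contains.

Let $\mathcal C$ be the algebra of matrices commuting with $\mathcal A$, and $\Pi$ the orthogonal projection onto $\mathcal C$ in the space of matrices. Since $\mathcal C$ is closed under transposition, $\Pi$ preserves symmetric matrices. Choose a symmetric matrix $G$ such that $\Pi G$ has the largest number of distinct eigenvalues among the symmetric elements of $\mathcal C$. This is a nonempty Zariski open condition on $G$. We can therefore use \emph{the same $G$ for all the bases} in Proposition~\ref{prop:param}, and regard it as a constant.

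The matrix $\Pi G$ can be recovered. Indeed, as $P$ runs over the recovered multiples of the members of $\mathcal A$, the operator $\Phi=\sum_P[P^T,[P,\cdot\,]]$ is positive semidefinite with kernel $\mathcal C$. Record $\kappa=\dim\mathcal C$. Let $\psi(t)$ be the quotient of the characteristic polynomial of $\Phi$ by $t^\kappa$, discarding the remainder. At the prescribed values $\psi(\Phi)=\psi(0)\Pi$ and $\psi(0)\neq0$. Thus $S=\psi(\Phi)G$ recovers $\Pi G$, in degree $O(n^4)$.

\begin{lemma}
\label{lemma:adjust}
There is an orthogonal automorphism $Q$ of $\nu$ that commutes with $\mathcal A$, fixes $u_i$ for $i\in K$, and takes each $V_l$ to a sum of eigenspaces of $S$.
\end{lemma}
\begin{proof}
The orthogonal complement of an $\mathcal A$-invariant subspace is invariant, so the orthogonal projection onto such a subspace belongs to $\mathcal C$. The eigenspaces of $S$ are invariant. They are also irreducible: otherwise, adding to $S$ a small multiple of the projection onto a proper nonzero invariant subspace of an eigenspace would increase the number of eigenvalues.

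Split each $V_l$ orthogonally into irreducible subspaces. By the Jordan--H\"older theorem, these can be paired with the eigenspaces of $S$ by $\mathcal A$-equivariant isomorphisms $\varphi$. Replacing $\varphi$ with $\varphi(\varphi^T\varphi)^{-1/2}$, we may assume they are isometries. Their sum is an orthogonal matrix $Q\in\mathcal C$ taking each $V_l$ to a sum of eigenspaces.

For $i\in K$, the matrix $Q$ commutes with $u_iu_i^T$, so $Qu_i=\pm u_i$. Hence $Q=\pm1$ on the subspace $V_l$ containing $u_i$. After changing the sign of $Q$ on some of the $V_l$, we have $Qu_i=u_i$ for all $i\in K$.

As $Q$ commutes with $\ad u_i$ and $J_i$, it preserves $\tau$ whenever one of the arguments is $u_i$, $i\in K$. It also preserves the span of the other basis vectors, on which $\tau$ vanishes. So $Q$ preserves $\tau$, and is an automorphism.
\end{proof}

We replace each $u_j$ with $Qu_j$, and each $V_l$ with $QV_l$. This changes neither the equivalence class of the basis, nor the $u_i$ with $i\in K$, nor $\mathcal A$ and $S$. The parameters introduced so far keep their prescribed values.

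\smallskip
\textbf{Step 5}. \emph{Recover all the vectors}.

Each $V_l$ is now a sum of eigenspaces of $S$. So there is a polynomial $\rho$ of degree less than $n$ such that $\rho(S)$ acts on $V_l$ as multiplication by $l$. Choose a basis vector $u_{j_l}$ in each $V_l$, and take as parameters the coefficients of $\rho$ and the vector $w'=\sum_lu_{j_l}$. Then $u_{j_l}$ is recovered as
\[\prod_{l'\neq l}(\rho(S)-l')\,w',\]
in degree $O(n^6)$. As in Step 3, we record spanning trees and recover the remaining vectors by applying members of $\mathcal A$. This step uses $2n$ parameters and $O(n)$ indices.

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Let $F$ be obtained by applying $d^{-1}$ to the polynomials that recover $u_1,\dots,u_n$. It has degree $O(n^6)$ in $O(n\log n)$ variables, and its value at the prescribed point is equivalent to the given basis. Apart from $\mu$ and $G$, which are fixed, $F$ only depends on the discrete data. These can be written as a word of length $O(n\log n)$ in an alphabet of $O(n^2)$ letters, so there are $\exp(O(n\log^2n))$ possibilities.
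\end{proof}

\section{The number of nice bases}
\label{sec:count}
In this section we prove the two bounds. For the first, we use the following consequence of \cite[Theorem 2]{Milnor}: a subset of $\R^N$ defined by any number of polynomial equations of degree at most $\delta$ has at most $\delta(2\delta-1)^{N-1}$ connected components.

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that every real Lie algebra of dimension $n\geq2$ has at most $\exp(Cn\log^2n)$ inequivalent nice bases.
\end{theorem}
\begin{proof}
We may assume that the bracket $\mu$ is nice. Take any finite set of pairwise inequivalent nice bases, and let $F=(F_1,\dots,F_n)$ be one of the maps of Proposition~\ref{prop:param}. Let $D_{ijk}$ be the determinant obtained from $\det F$ by replacing the $k$-th column with $\mu(F_i,F_j)$. Where $F$ is a basis, its structure constants are $D_{ijk}/\det F$. Consider the subset of $\R^{N+1}$ defined by
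\[t\det F(\theta)=1,\qquad D_{ijk}(\theta)D_{i'j'k'}(\theta)=0,\]
for all $(i,j,k)$ and $(i',j',k')$ that differ in exactly one position. Its points correspond to the $\theta$ for which $F(\theta)$ is a nice basis.

The equations have degree $O(n^7)$, so this set has $\exp(O(N\log n))=\exp(O(n\log^2n))$ components. By Proposition~\ref{prop:rigid}, each component gives a single equivalence class. Summing over the maps $F$ gives the bound.
\end{proof}

We turn to the lower bound. Recall from \cite{CR} that the \emph{nice diagram} of a nice basis has the basis elements as nodes, with an arrow from $e_i$ to $e_k$ labeled $e_j$ when $[e_i,e_j]$ is a nonzero multiple of $e_k$. Our examples are two-step Lie algebras attached to edge-colored graphs, as in \cite{Ray}. The change of basis extends the one relating the two nice bases on the sum of two Heisenberg algebras in \cite{CR}; in its simplest form, it is the passage between a pair of signed graphs and a double cover used in \cite{BL}.

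Fix $p\geq3$, and let $\ell=\binom p2$ be the number of edges of the complete graph $K_p$ on $\{1,\dots,p\}$. Let $\Sigma_*$ be the $\Z_2$-vector space of functions from the edges to $\Z_2$ that vanish on the edges containing $p$. It has dimension $\binom{p-1}2$, and its dual is spanned by the evaluations $\epsilon_{ij}$ at the edges. Given a nonempty subset $\Sigma\subset\Sigma_*$, let $\g(\Sigma)$ be the two-step nilpotent Lie algebra with basis
\[x_{\sigma,i}\quad(\sigma\in\Sigma,\ 1\leq i\leq p),\qquad z_{ij}\quad(1\leq i<j\leq p)\]
and nonzero brackets
\[[x_{\sigma,i},x_{\sigma,j}]=(-1)^{\epsilon_{ij}(\sigma)}z_{ij},\qquad i<j.\]

Let $\PP$ be a partition of $\Sigma$ into affine subspaces of $\Sigma_*$. Write each $A\in\PP$ as $\alpha+U$, where the linear subspace $U$ is the \emph{direction} of $A$. For $\chi\in U^*$, set
\[x_{A,\chi,i}=\abs U^{-1/2}\sum_{u\in U}(-1)^{\chi(u)}x_{\alpha+u,i}.\]
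Together with the $z_{ij}$, these vectors form a basis $\B_\PP$. By orthogonality of characters, its nonzero brackets are
\begin{equation}
\label{eqn:cover}
[x_{A,\chi,i},x_{A,\chi',j}]=(-1)^{\epsilon_{ij}(\alpha)}z_{ij},\qquad i<j,\quad\chi+\chi'=\epsilon_{ij}|_U.
\end{equation}
Thus $\B_\PP$ is nice. We extend it to $\g(\Sigma)\oplus\R^a$, $a\geq0$, by adding a basis of the abelian factor.

\begin{lemma}
\label{lemma:distinct}
For the bases $\B_\PP$ of $\g(\Sigma)\oplus\R^a$, the following hold:
\begin{enumerate}
\item up to isomorphism, the diagram of $\B_\PP$ only depends on the multiset of directions of $\PP$, and each diagram arises from at most $\ell!$ multisets;
\item each equivalence class contains $\B_\PP$ for at most $2^\ell\ell!$ partitions $\PP$.
\end{enumerate}
\end{lemma}
\begin{proof}
That the directions determine the diagram is clear from \eqref{eqn:cover}. Join two vectors $x_{A,\chi,i}$ by an edge when their bracket is nonzero. The map $x_{A,\chi,i}\mapsto i$ makes this graph a covering of $K_p$.

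For a closed walk $\omega$ in $K_p$ based at $p$, let $\epsilon_\omega$ be the sum of the $\epsilon_{ij}$ along $\omega$. Concatenating triangles through $p$, we see that every linear form on $\Sigma_*$ is some $\epsilon_\omega$. The lift of $\omega$ starting at $x_{A,\chi,p}$ ends at $x_{A,\chi+\epsilon_\omega|_U,p}$. Hence the components of the covering correspond to the elements of $\PP$. The lift is closed if and only if $\epsilon_\omega$ vanishes on $U$. In that case, the product of the structure constants \eqref{eqn:cover} along the lift is $(-1)^{\epsilon_\omega(\alpha)}$. So the walks with closed lifts determine $U$, and together with these signs they determine $A$.

An isomorphism between the diagrams of $\B_\PP$ and $\B_{\PP'}$ permutes the $z_{ij}$, as these are the targets of the arrows. Suppose it fixes each of them. The set of targets of the arrows leaving $x_{A,\chi,i}$ determines $i$, because $p\geq3$. So we obtain an isomorphism of coverings, and $\PP,\PP'$ have the same multiset of directions.

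Suppose further that the isomorphism comes from an equivalence that multiplies each $z_{ij}$ by a positive number. In the product of the structure constants along a closed lift, the scale factors of the vertices appear squared. The signs are therefore preserved, and $\PP=\PP'$.

In general, an isomorphism of diagrams induces one of $\ell!$ permutations of the $z_{ij}$, and an equivalence induces one of $2^\ell\ell!$ signed permutations. If two maps with the same source induce the same one, we can compose one with the inverse of the other and apply the above. Both bounds follow.
\end{proof}

\begin{theorem}
\label{thm:lower}
For every large $n$ there is a two-step nilpotent Lie algebra of dimension $n$ which has
\begin{enumerate}
\item at least $2^{(1-o(1))\,n\sqrt{(\log_2n)/8}}$ inequivalent nice bases with the same nice diagram;
\item at least $2^{(1-o(1))\,n\sqrt{(\log_2n)/128}}$ nice bases with pairwise nonisomorphic diagrams.
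\end{enumerate}
\end{theorem}
\begin{proof}
Let $p$ be the least integer with $\binom{p-1}2\geq\log_2n$, and $s$ the largest even integer with $sp+\ell\leq n$. Then $p\sim\sqrt{2\log_2n}$ and $s\sim n/p$, so
\[s\log_2s\sim n\sqrt{(\log_2n)/2},\qquad\log(2^\ell\ell!)=o(s).\]
Since $s\leq\abs{\Sigma_*}$, we can choose a set $\Sigma$ of $s$ elements inside a linear subspace of $\Sigma_*$ with fewer than $2s$ elements. We take $\g(\Sigma)\oplus\R^{n-sp-\ell}$.

Any two points of $\Sigma$ form an affine line. The number of partitions of $\Sigma$ into lines is thus $(s-1)!!=2^{(1/2+o(1))s\log_2s}$. There are fewer than $2s$ possible directions, hence at most $2^{3s}$ multisets of $s/2$ directions. Choosing the most frequent multiset and applying Lemma~\ref{lemma:distinct}, we obtain the first claim.

For the second claim, let $\Sigma'\subset\Sigma$ have at least $s/2$ elements. By the Cauchy--Schwarz inequality, there are at least $\abs{\Sigma'}^4/(2s)\geq s^3/32$ ordered quadruples in $\Sigma'$ with zero sum. At most $3s^2$ of them have a repeated entry, and the others list the points of an affine plane. So $\Sigma'$ contains at least $s^3/1000$ planes when $s$ is large.

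Set $t=\lfloor s/8\rfloor$. Choosing one plane at a time, we obtain at least $(s^3/1000)^t$ sequences of $t$ disjoint planes in $\Sigma$. At most $s^t$ of them have a given sequence of directions, and at most $t!\leq s^t$ sequences of directions give the same multiset. Completing with single points, we obtain partitions of $\Sigma$ with at least $(s/1000)^t=2^{(1/8+o(1))s\log_2s}$ different multisets of directions. We conclude by Lemma~\ref{lemma:distinct}.
\end{proof}

Since equivalent bases have isomorphic diagrams, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the following answer to the questions of \cite{CR2}.

\begin{corollary}
\label{cor:main}
Consider the maximum, over real nilpotent Lie algebras of dimension $n$, of any one of the following:
\begin{itemize}
\item the number of inequivalent nice bases;
\item the number of nonisomorphic nice diagrams;
\item the number of inequivalent nice bases sharing one diagram.
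\end{itemize}
For large $n$, its logarithm lies between $cn\sqrt{\log n}$ and $Cn\log^2n$, where $c,C>0$ are absolute constants. In particular, $f(n)^{1/n}\to\infty$ and $\log\log f(n)/\log n\to1$.
\end{corollary}

\begin{remark}
The abelian factor only serves to adjust the dimension, and $\g(\Sigma)$ itself is indecomposable. Indeed, let $\pi$ be the projection onto a direct summand, so that $\pi[x,y]=[\pi x,y]=[x,\pi y]$. It preserves the images of $\ad x_{\sigma,i}$ and $\ad x_{\sigma,j}$, hence their intersection $\R z_{ij}$. Its eigenvalue on $z_{ij}$ equals the coefficient of $x_{\sigma,i}$ in $\pi x_{\sigma,i}$, and likewise for $j$, so it is the same for all edges. Thus one summand contains the derived algebra and the other is central. The latter is zero, because the center equals the derived algebra.
\end{remark}

\begin{remark}
\label{rem:gap}
The two bounds on $\log f(n)$ differ by a factor of order $(\log n)^{3/2}$, and we have not been able to close this gap. In the upper bound, one logarithm comes from the number of parameters in Lemma~\ref{lemma:seeds}, and the other from the degree of the equations and the discrete data. We expect that $\log f(n)$ has order $n\sqrt{\log n}$, but this is only a conjecture.
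\end{remark}

\end{document}
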